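\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\poly}{\mathsf{poly}}
\newcommand{\gen}{\mathsf{gen}}
\newcommand{\itm}{\mathsf{item}}
\newcommand{\dem}{\mathsf{dem}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\LP}{\mathsf{LP}}
\newcommand{\eps}{\epsilon}
\newcommand{\jrp}{\mathsf{JRP}}
\newcommand{\jrpd}{\mathsf{JRP}\text{-}\mathsf{D}}
\newcommand{\rjrp}{\mathsf{rJRP}}
\newcommand{\rjrpd}{\mathsf{rJRP}\text{-}\mathsf{D}}
\newcommand{\cjrp}{\mathsf{CJRP}}
\newcommand{\cjrpd}{\mathsf{CJRP}\text{-}\mathsf{D}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{A Simple 2.62-Approximation\\ for the Joint Replenishment Problem\\ with Outliers and Fairness Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
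In the \emph{joint replenishment problem} ($\jrp$), orders for several item types must be scheduled so as to minimize the sum of ordering and holding costs. In its fairness-constrained version, demands may be rejected at a penalty, but the rejected demands must obey a weight limit in each of $C$ features. For constant $C$, Suriyanarayana, Sivashankar, Gollapudi and Shmoys gave a $(2.86+\eps)$-approximation algorithm, and a $(2.8+\eps)$-approximation algorithm when all holding costs are $0$ or $\infty$. Their proof combines pipage rounding, iterative rounding and a nonlinear program.

We give a short, self-contained proof of both results, which also lowers both guarantees to $2.62$. It rests on one rounding theorem, which makes the general orders of an LP solution integral by computing a single extreme point. Applied a second time, the same theorem rounds the item orders.
\end{abstract}

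\section{Introduction}
An instance of the \emph{Joint Replenishment Problem} ($\jrp$) consists of timesteps $[T]$, item types $[N]$ and a set $D$ of demand points, each with an item type and a deadline. An order costs $K_0$, plus $K_i$ for each item type $i$ that it contains, and can serve any number of demands of those types. A demand served ahead of its deadline pays a holding cost, which can only grow as the service moves earlier. The case in which all holding costs are $0$ or $\infty$ is called $\jrp$ \emph{with deadlines}, and is marked by the suffix $\mathsf{D}$.

A supplier who may turn demands away should not do so at the expense of one group of customers. Suriyanarayana et al.~\cite{SSGS} model this by giving every demand a weight in each of $C$ features and limiting the rejected weight in each feature. Rejections may also carry penalties. The resulting problem is $\cjrp$, and its special case with one feature and no penalties is $\jrp$ \emph{with outliers}, or $\rjrp$. Their main theorem is a deterministic $(\frac{3\sqrt5-1}{2}+\eps)$-approximation algorithm for $\cjrp$ with runtime $\poly((NT)^{C^4/\eps})$, whose guarantee improves to $2.8+\eps$ for $\cjrpd$.

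We give a simpler proof of a stronger statement: a deterministic $(\frac{3+\sqrt5}{2}+\eps)$-approximation algorithm whose runtime has exponent $O(C/\eps^2)$. Fixing $\eps=10^{-3}$ gives ratio $2.62$ with exponent $O(C)$, which implies both of their guarantees. The proof covers general holding costs, feature vectors, penalties and time-dependent general ordering costs at once.

\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
Setting & $\rjrpd$ & $\rjrp$ & $\cjrpd$ & $\cjrp$ & Runtime exponent\\ \hline
Prior work \cite{SSGS} & $2.8+\eps$ & $2.86+\eps$ & $2.8+\eps$ & $2.86+\eps$ & $O(C^4/\eps)$\\ \hline
This paper & $2.62$ & $2.62$ & $2.62$ & $2.62$ & $O(C)$\\ \hline
\end{tabular}
\end{center}

For $\jrp$ without rejections, Levi et al.~\cite{LRSS} obtain a $1.8$-approximation by mixing two random shift algorithms. One of them spaces the general orders evenly with respect to the LP solution and pushes each item order forward to the next general order. Our rounding is built on that algorithm. Bienkowski et al.\ improve the ratio to $1.791$ for $\jrp$~\cite{BBCJS} and to $1.574$ for $\jrpd$~\cite{BBCD}.

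With outliers, the natural LP has an unbounded integrality gap~\cite{SSGS}. The usual remedy, used by Charikar et al.~\cite{CKMN} for facility location, is to guess the most expensive parts of an optimal solution. Combining such a guess with the sparsity of an extreme point is a standard way to handle a constant number of side constraints; see Grandoni et al.~\cite{GRSZ}.

The fairness model originates in the colorful $k$-center problem of Bandyapadhyay et al.~\cite{BIPV}. Bajpai et al.~\cite{BCK} give a general framework for a constant number of colors. For a deletion-closed family of set cover instances with an LP-based $\rho$-approximation, it yields a randomized $(1+\eps)\frac{e}{e-1}(1+\rho)$-approximation. This factor exceeds $3.16$ even for $\rho=1$, and we know of no other proof of the guarantees of~\cite{SSGS}.

The algorithm of~\cite{SSGS} splits the input into two instances, rounds one by pipage rounding and the other by iterative rounding, and links them by a nonlinear program. Its ratio comes from the better of two fractional solutions to that program. We keep several of its ideas: the guessing step, the division of time into batches, the scaling of item orders by $\frac{1}{1-\beta}$, the distinction between early and late service of a demand, and the final step that selects the rejections. Everything we use from it is proved here.

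Two observations replace the rest. First, if each batch chooses a distribution over evenly spaced orders, then the LP solution can be adapted to these choices by an \emph{affine} formula. An extreme point then uses only $C$ more order patterns than there are batches, by the counting argument behind the Shapley--Folkman lemma~\cite{Starr}. The batches are long, so separating them is cheap, as in the shifting strategy of Hochbaum and Maass~\cite{HM}. Second, once the general orders are fixed, the item orders are the general orders of another instance, so they need no new argument.

\section{Problem Formulation}
We state the problem in a slightly more general form than~\cite{SSGS}, because our reductions produce instances of this form.

\paragraph{JRP:} Each demand $d\in D$ has an item type $i(d)$ and a deadline $t(d)$, and several demands may share both. A \emph{general order} at time $s$ costs $G_s\in[0,\infty]$; the usual problem has $G_s=K_0$ for all $s$. An \emph{item order} of type $i$ costs $K_i\in[0,\infty)$ and requires a general order at the same time. Demand $d$ can be served by an item order of type $i(d)$ at any time $s\le t(d)$, at a holding cost $H^d_s\in[0,\infty]$ that is non-increasing in $s$.

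\paragraph{Colorful JRP:} A demand may instead be rejected, at a penalty $p_d\ge0$. It has a weight $w^c_d\ge 0$ in each feature $c\in[C]$, where $C\ge1$, and the rejected demands may have total weight at most $R_c$ in feature $c$. We assume that the optimal cost $\opt$ is finite. An instance is \emph{$\Delta$-bounded} if all finite values among the $G_s$, $K_i$ and $H^d_s$ are at most $\Delta$. This puts no restriction on the penalties.

\subsubsection*{LP Formulation}
The variables $y_s$, $y^i_s$, $x^d_s$ (for $s\le t(d)$) and $r_d$ lie in $[0,1]$, and stand for general orders, item orders, service and rejection. A variable of infinite cost is fixed at $0$ and contributes nothing to the objective.
\begin{align*}
\text{minimize}\quad & \sum_s G_sy_s+\sum_{i,s}K_iy^i_s+\sum_{d}\Big(p_dr_d+\sum_s H^d_sx^d_s\Big)\\
\text{subject to}\quad & r_d+\sum_s x^d_s=1 &&\text{for each } d\in D,\\
& x^d_s\le y^{i(d)}_s &&\text{for each } d\in D,\ s\le t(d),\\
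& y^i_s\le y_s &&\text{for each } i\in[N],\ s\in[T],\\
& \sum_d w^c_dr_d\le R_c &&\text{for each } c\in[C].
\end{align*}
An \emph{LP solution} is any feasible point, and the integral ones are the solutions to $\cjrp$. We write $\LP_\gen$, $\LP_\itm$ and $\LP_\dem$ for the three terms of its cost. For a vector $z$ indexed by timesteps, $z(I)$ means $\sum_{s\in I}z_s$.

\subsubsection*{Intuition}
Suppose that we place a general order after every $\beta<1$ units of $y$, starting at a random offset. Any service that the LP gives a demand at least $\beta$ units before its deadline can be postponed to the next order. Later service cannot always be postponed. We keep it only at the timestep that happens to receive an order, and rescale it there so that it is correct on average. The early service and the rejection variable are then rescaled together to make up the rest of the demand, which takes a factor of at most $\frac1{1-\beta}$.

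In expectation, this multiplies the general ordering cost by $\frac1\beta$ and the item ordering cost by $1+\frac1{1-\beta}$, and it increases neither the holding costs nor the rejections. Both factors equal
\[
\alpha:=\frac{3+\sqrt5}{2}=2.6180\ldots
\]
when $\beta=1/\alpha$. The remaining task is to meet the rejection limits with certainty. We use the random offset only through the following standard lemma.

\begin{lemma}\label{lem:shift}
Given rational $y\in[0,1]^T$ and $b>0$, we can compute in polynomial time a distribution on at most $T+1$ vectors $a\in\mathbb{Z}_{\ge0}^T$ such that $\mathbb{E}[a_s]=y_s/b$ for all $s$, and each of these vectors satisfies
\begin{equation}\label{eq:interval}
\lfloor y(I)/b\rfloor\le a(I)\le\lceil y(I)/b\rceil\qquad\text{for every interval } I\subseteq[T].
\end{equation}
In particular, $a_s=0$ whenever $y_s=0$.
\end{lemma}
\begin{proof}
Let $Z_s=(y_1+\dots+y_s)/b$, draw $\theta$ uniformly from $[0,1)$, and put $a_s=\lfloor\theta+Z_s\rfloor-\lfloor\theta+Z_{s-1}\rfloor$. The expectation follows from $\mathbb{E}\lfloor\theta+z\rfloor=z$. The sum $a(I)$ telescopes to $\lfloor z+y(I)/b\rfloor-\lfloor z\rfloor$ for some real $z$, which gives~\eqref{eq:interval}. As $\theta$ grows, $a$ changes only when one of $\theta+Z_1,\dots,\theta+Z_T$ reaches an integer, which happens at most $T$ times.
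\end{proof}

\section{$\cjrp$: The Algorithm}
\begin{theorem}\label{thm:main}
For every $\eps\in(0,1]$, a solution to $\cjrp$ of cost at most $(\alpha+\eps)\opt$ can be found deterministically, in time $(NT|D|)^{O(C/\eps^2)}$ times a polynomial in the input length.
\end{theorem}

Instances in~\cite{SSGS} are normalized so that $|D|\le NT$, so this gives the comparison made in the introduction. The algorithm uses the following theorem twice. We prove it in Section~\ref{sec:round}.

\begin{theorem}\label{thm:round}
Let $\beta\in(0,1)$ be rational and let $L\ge1$ be an integer. Given an LP solution to a $\Delta$-bounded instance, we can find in polynomial time an LP solution in which every $y_s$ is integral, of cost at most
\[
\frac{1+1/L}{\beta}\,\LP_\gen+\Big(1+\frac1{1-\beta}\Big)\LP_\itm+\LP_\dem+CL\Delta .
\]
\end{theorem}

Set $L=\lceil41/\eps\rceil$, $M=6CL^2$ and $\eta=(1+1/L)^2$. Fix an optimal solution in which each served demand uses the last item order of its type at or before its deadline. The \emph{charges} of this solution are the costs of its individual general orders and item orders, and the holding costs of its served demands. Let $\Delta$ be the $(M+1)$st largest charge, or $0$ if there are at most $M$ charges. Then $\Delta\le\opt/M$, and at most $M$ charges exceed $\Delta$.

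\begin{itemize}
\item[(a)] \textbf{Prepaying the large charges.} By enumeration, guess $\Delta$ and the orders and services whose charges exceed $\Delta$. Let $F$ be the total of these charges. Form a \emph{residual instance} as follows.
\begin{itemize}
\item If $G_s>\Delta$, change $G_s$ to $0$ if the general order at $s$ was guessed, and to $\infty$ otherwise.
\item If $d$ has a guessed holding cost $h$, change each $H^d_s\le h$ to $0$ and each $H^d_s>h$ to $\infty$. For all other demands, change each $H^d_s>\Delta$ to $\infty$.
\item If $K_i>\Delta$, then all item orders of type $i$ were guessed. Change $K_i$ to $0$. Move the deadline of each demand of type $i$ back to the last of these orders at or before it, and make its earlier holding costs infinite. If there is no such order, make all of its holding costs infinite.
\end{itemize}
\end{itemize}

\begin{lemma}\label{lem:guess}
For the correct guess, the residual instance is $\Delta$-bounded and has a solution of cost $\opt-F$. Any residual solution of finite cost $X$ gives a solution to the original instance of cost at most $X+F$.
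\end{lemma}
\begin{proof}
Holding costs remain non-increasing, and no finite ordering or holding cost above $\Delta$ remains. The fixed optimal solution is still feasible, with its guessed charges reduced to $0$ and its other costs unchanged. Conversely, take a residual solution of finite cost and delete the item orders that serve no demand. It is feasible for the original instance, and it orders a type with original cost $K_i>\Delta$ only at guessed times. Restoring the original costs therefore adds at most the total of the guessed charges.
\end{proof}

The remaining steps work on the residual instance.

\begin{itemize}
\item[(b)] \textbf{Rounding general orders.} Solve the LP, and let $X_0\le\opt-F$ be its value. Apply Theorem~\ref{thm:round} with $\beta=L/\lceil\alpha L\rceil$. Since $\alpha\le1/\beta\le(1+1/L)\alpha$, we have $\frac{1+1/L}{\beta}\le\eta\alpha$ and $1+\frac1{1-\beta}\le1+\frac1{1-1/\alpha}=\alpha$. We obtain an LP solution with integral general orders, on a set $S$ of timesteps, of cost
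\[X_1\le\eta\alpha X_0+CL\Delta.\]

\item[(c)] \textbf{Rounding item orders.} Build an auxiliary instance by laying the time horizons of the item types end to end. Its timesteps are the pairs $(i,s)$ in lexicographic order. A general order at $(i,s)$ costs $K_i$ if $s\in S$ and $\infty$ otherwise, and there is a single item type, of cost $0$. Demand $d$ has deadline $(i(d),t(d))$, holding cost $H^d_s$ at $(i(d),s)$, and infinite holding cost at $(j,s)$ for $j<i(d)$. Penalties, weights and limits are unchanged. This instance is $\Delta$-bounded.

Use $y^i_s$ as both the general and the item ordering variable at $(i,s)$, and keep $x$ and $r$. This is an auxiliary LP solution of cost $X_1-G(S)$, with no item ordering cost. Apply Theorem~\ref{thm:round} to it with $\beta=L/(L+1)$, so that $\frac{1+1/L}{\beta}=\eta$. Read each resulting general order $(i,s)$ as an item order of type $i$ at time $s\in S$. Together with the general orders $S$, this is a residual LP solution in which all orders are integral, of cost
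\[X_2\le G(S)+\eta\,(X_1-G(S))+CL\Delta\le\eta X_1+CL\Delta.\]

\item[(d)] \textbf{Choosing the rejections.} Let $h_d$ be the least holding cost at which these orders can serve $d$. A demand that they cannot serve at finite cost has $r_d=1$ already, and we fix this value. Over the other demands, minimize $\sum_d\big(h_d(1-r_d)+p_dr_d\big)$ subject to $0\le r_d\le1$ and the $C$ rejection limits. The current $r$ is feasible, so the optimum is at most the current holding and penalty cost of these demands. An optimal extreme point has at most $C$ fractional coordinates. Round them down to $0$, which respects the limits, and serve every demand with $r_d=0$ at cost $h_d\le\Delta$. The result is an integral solution of cost
\[X_3\le X_2+C\Delta.\]
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There are $(NT|D|)^{O(M)}$ guesses, and each is processed in polynomial time. We skip those with an infeasible LP. Every other guess gives a feasible solution to the original instance, and we return the cheapest. For the correct guess, $\eta\le4$ gives $X_3\le\eta^2\alpha X_0+6CL\Delta$, and $6CL\Delta\le\opt/L$ by the choice of $M$. By Lemma~\ref{lem:guess} and $\eta^2\le1+15/L$, the cost is at most
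\[
F+\eta^2\alpha(\opt-F)+\frac{\opt}{L}\le\Big(\alpha+\frac{15\alpha+1}{L}\Big)\opt\le(\alpha+\eps)\opt.\qedhere
\]
\end{proof}

\section{$\cjrp$: Rounding General Orders with One Extreme Point}\label{sec:round}
We now prove Theorem~\ref{thm:round}. The given LP solution $(x,y,r)$ is fixed throughout this section.

\begin{itemize}
\item[1.] \textbf{Forming batches.} Apply Lemma~\ref{lem:shift} to $(y_s)$ with $b=L\beta$. Choose the vector $a$ that minimizes $\sum_sG_sa_s$, and let $\mathcal{T}$ be its support. The minimum is at most the mean, so
\begin{equation}\label{eq:cuts}
G(\mathcal{T})\le\frac{\LP_\gen}{L\beta}.
\end{equation}
The \emph{batches} are the maximal intervals of $[T]\setminus\mathcal{T}$. Each batch $B$ has $a(B)=0$, so $y(B)<L\beta$ by~\eqref{eq:interval}.

\item[2.] \textbf{Listing patterns.} Apply Lemma~\ref{lem:shift} again, now with $b=\beta$. The \emph{patterns} of a batch $B$ are the restrictions of the resulting vectors to $B$. A pattern $a$ has $\cost(a)=\sum_{s\in B}G_sa_s$. By~\eqref{eq:interval}, it has $a(B)\le L$ and vanishes where $y_s=0$, so $\cost(a)\le L\Delta$.

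A \emph{mixture} $q$ gives each pattern $a$ of each batch $B$ a weight $q_{B,a}\ge0$, with $\sum_aq_{B,a}=1$ for every $B$. It defines multipliers $\lambda_s\ge0$ by
\begin{equation}\label{eq:lambda}
\lambda_sy_s=\beta\sum_aq_{B,a}\,a_s\qquad\text{for } s\in B,
\end{equation}
where we set $\lambda_s=1$ if $y_s=0$ or $s\in\mathcal{T}$. The distribution in Lemma~\ref{lem:shift} induces a mixture $q^*$ for which every $\lambda_s$ equals $1$.

\item[3.] \textbf{Adapting the solution to a mixture.} The \emph{window} $W_d$ of a demand $d$ is the set of timesteps $s\le t(d)$ such that $[s,t(d)]$ avoids $\mathcal{T}$ and $y([s,t(d)])<\beta$. It is either empty or an interval within one batch, and $y(W_d)<\beta$. For a mixture $q$, put
\[
\gamma_d=\frac{1-\sum_{s\in W_d}\lambda_sx^d_s}{1-\sum_{s\in W_d}x^d_s},
\]
and define
\[
\hat x^d_s=\begin{cases}\lambda_sx^d_s&\text{if } s\in W_d,\\ \gamma_dx^d_s&\text{otherwise,}\end{cases}
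\qquad \hat r_d=\gamma_dr_d,
\qquad \hat y^i_s=\Big(\lambda_s+\frac1{1-\beta}\Big)y^i_s .
\]
The denominator of $\gamma_d$ does not depend on $q$, so all of these quantities are affine functions of $q$. At $q=q^*$ we have $\gamma_d=1$, $\hat x=x$ and $\hat r=r$.
\end{itemize}

\begin{lemma}\label{lem:adapt}
For every mixture, $\hat x$ and $\hat r$ are non-negative, $\hat r_d+\sum_s\hat x^d_s=1$, and $\hat x^d_s\le\hat y^{i(d)}_s$.
\end{lemma}
\begin{proof}
Since $y(W_d)<\beta$, each pattern of the batch containing $W_d$ has $a(W_d)\le1$ by~\eqref{eq:interval}. From $x^d_s\le y_s$ and~\eqref{eq:lambda} we get
\[
\sum_{s\in W_d}\lambda_sx^d_s\le\sum_{s\in W_d}\lambda_sy_s\le\beta
\qquad\text{and}\qquad
\sum_{s\in W_d}x^d_s\le y(W_d)<\beta .
\]
So the numerator and denominator of $\gamma_d$ both lie in $[1-\beta,1]$, and $0<\gamma_d\le\frac1{1-\beta}$. Together with $x^d_s\le y^{i(d)}_s$, this gives the first and third claims. For the second, the denominator equals $r_d+\sum_{s\notin W_d}x^d_s$. Hence $\hat r_d+\sum_{s\notin W_d}\hat x^d_s$ equals the numerator, which is $1-\sum_{s\in W_d}\hat x^d_s$.
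\end{proof}

\begin{itemize}
\item[4.] \textbf{Choosing the mixture.} Find an optimal extreme point $q$ of the following linear program over mixtures:
\begin{align*}
\text{minimize}\quad&\Phi(q)=\sum_{B,a}q_{B,a}\,\cost(a)+\sum_{i,s}K_i\hat y^i_s+\sum_d\Big(p_d\hat r_d+\sum_sH^d_s\hat x^d_s\Big)\\
\text{subject to}\quad&\sum_dw^c_d\hat r_d\le R_c\qquad\text{for each } c\in[C].
\end{align*}
The mixture $q^*$ is feasible, so
\begin{equation}\label{eq:phi}
\Phi(q)\le\Phi(q^*)\le\frac1\beta\LP_\gen+\Big(1+\frac1{1-\beta}\Big)\LP_\itm+\LP_\dem .
\end{equation}
From now on $\hat x$, $\hat y$ and $\hat r$ refer to $q$. Call a pattern \emph{used} if its weight in $q$ is positive. Let $S$ be the union of $\mathcal{T}$ and the supports of all used patterns, and place general orders exactly on $S$.
\end{itemize}

\begin{lemma}\label{lem:count}
$G(S)\le G(\mathcal{T})+\sum_{B,a}q_{B,a}\,\cost(a)+CL\Delta$.
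\end{lemma}
\begin{proof}
Let there be $m$ batches. Apart from non-negativity, the program has $m+C$ constraints, so its extreme point $q$ uses at most $m+C$ patterns. Every batch $B$ has a used pattern, and the cheapest one costs at most $\sum_aq_{B,a}\,\cost(a)$. This accounts for $m$ patterns. At most $C$ remain, and each costs at most $L\Delta$.
\end{proof}

\begin{lemma}\label{lem:hit}
If $\hat x^d_s>0$, then $[s,t(d)]$ contains a timestep of $S$.
\end{lemma}
\begin{proof}
If $s\in W_d$, then $\lambda_sy_s\ge\hat x^d_s>0$, so $s\in S$ by~\eqref{eq:lambda}. If $s\notin W_d$, then either $[s,t(d)]$ meets $\mathcal{T}$, or it lies in one batch and $y([s,t(d)])\ge\beta$. In the latter case, it meets the support of every pattern of that batch by~\eqref{eq:interval}.
\end{proof}

\begin{itemize}
\item[5.] \textbf{Pushing forward.} Move the amounts $\hat y^i_s$ and $\hat x^d_s$ at each timestep $s$ to the first timestep of $S$ at or after $s$, adding up amounts that arrive at the same timestep. Discard them if there is no such timestep. Then cap each item ordering variable at $1$, and take $\hat r$ as the rejection variables.
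\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
By Lemma~\ref{lem:hit}, step 5 neither discards any service nor moves it past its deadline. So, by Lemma~\ref{lem:adapt}, the service and rejection of each demand still sum to $1$. Service and item orders move together, so each service variable remains at most its item ordering variable. The cap preserves this, because service variables are at most $1$. Item orders now occur only on $S$, and $\hat r$ meets the rejection limits by step 4. The result is therefore an LP solution with integral general orders.

Step 5 does not raise the item ordering cost. It does not raise the holding cost either, because service only moves later. By Lemma~\ref{lem:count}, the total cost is at most $G(\mathcal{T})+\Phi(q)+CL\Delta$, and \eqref{eq:cuts} and \eqref{eq:phi} give the stated bound. The program in step 4 has at most $T(T+1)$ variables, so all five steps take polynomial time.
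\end{proof}

\begin{thebibliography}{10}

\bibitem{BCK}
Bajpai, T., Chekuri, C., Kulkarni, P.: Covering a few submodular constraints and applications. arXiv:2507.09879 (2025)

\bibitem{BIPV}
Bandyapadhyay, S., Inamdar, T., Pai, S., Varadarajan, K.R.: A constant approximation for colorful $k$-center. In: ESA 2019. LIPIcs, vol.~144, pp. 12:1--12:14 (2019)

\bibitem{BBCD}
Bienkowski, M., Byrka, J., Chrobak, M., Dobbs, N., Nowicki, T., Sviridenko, M., {\'S}wirszcz, G., Young, N.E.: Approximation algorithms for the joint replenishment problem with deadlines. Journal of Scheduling \textbf{18}(6), 545--560 (2015)

\bibitem{BBCJS}
Bienkowski, M., Byrka, J., Chrobak, M., Je\.{z}, {\L}., Sgall, J.: Better approximation bounds for the joint replenishment problem. arXiv:1307.2531 (2013). Conference version in SODA 2014, pp. 42--54

\bibitem{CKMN}
Charikar, M., Khuller, S., Mount, D.M., Narasimhan, G.: Algorithms for facility location problems with outliers. In: SODA 2001, pp. 642--651 (2001)

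\bibitem{GRSZ}
Grandoni, F., Ravi, R., Singh, M., Zenklusen, R.: New approaches to multi-objective optimization. Mathematical Programming \textbf{146}, 525--554 (2014)

\bibitem{HM}
Hochbaum, D.S., Maass, W.: Approximation schemes for covering and packing problems in image processing and VLSI. Journal of the ACM \textbf{32}(1), 130--136 (1985)

\bibitem{LRSS}
Levi, R., Roundy, R., Shmoys, D.B., Sviridenko, M.: A constant approximation algorithm for the one-warehouse multiretailer problem. Management Science \textbf{54}(4), 763--776 (2008)

\bibitem{Starr}
Starr, R.M.: Quasi-equilibria in markets with non-convex preferences. Econometrica \textbf{37}(1), 25--38 (1969)

\bibitem{SSGS}
Suriyanarayana, V., Sivashankar, V., Gollapudi, S., Shmoys, D.B.: Improved approximation algorithms for the joint replenishment problem with outliers, and with fairness constraints. In: SODA 2024. arXiv:2308.04846

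\end{thebibliography}
\end{document}
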